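# Curvature of conic Kähler metrics: counterexamples, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezzo, Della Vedova and La Nave state that if a smooth divisor $D$ has a holomorphic tubular neighbourhood, then every Kähler class contains a cone metric with Hölder continuous curvature. They also state that conic solutions of the Calabi and Kähler–Einstein equations then have Hölder continuous curvature. This theorem cannot be proved at full strength: we give a counterexample to each of its three assertions. We replace it by necessary and sufficient conditions, with short proofs that need no tubular neighbourhood. In particular, for cone angles between $\pi$ and $2\pi$, a Kähler class contains a cone metric of bounded curvature if and only if it contains a smooth Kähler metric for which $D$ is totally geodesic.

## 1. Introduction

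### Setting

Let $M$ be a compact Kähler manifold of dimension $n\ge2$. Let $D=\{s=0\}$ be a smooth divisor with normal bundle $N$, and fix a Hermitian metric on $\mathcal O(D)$. Fix $\alpha,\beta\in(0,1)$ with $\alpha<1/\beta-1$, and put
$$c=1/\beta,\qquad \gamma=\beta(2+\alpha)<2 .$$

We use holomorphic coordinates $(x,z)\in\mathbb C^{n-1}\times\mathbb C$ with $D=\{z=0\}$. Write $|s|^2=h|z|^2$, $z=w^c$ and $r=|w|$, where $w$ ranges over convex sectors. The indices $j,k,m$ refer to $x$, and the indices $a,b,d,e,p,q$ refer to $(x,w)$. Subscripts on functions denote derivatives. Local estimates are understood on slightly smaller sets.

Near $D$, the notation $C^\alpha$ means Hölder continuous in $(x,w)$ on closed sectors. Donaldson's space $\mathcal D=\mathcal D^{0,\alpha}_w$ consists of the single-valued functions $v$, of class $C^{2,\alpha}$ off $D$, such that $v,v_{a\bar b}\in C^\alpha$ and $v_{w\bar j}=v_{j\bar w}=0$ on $D$. Since $w^{c-1}\in C^\alpha$, smooth functions belong to $\mathcal D$, and Hölder continuity of tensors is independent of the coordinates.

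A *cone metric* in a Kähler class $\kappa=[\omega_0]$ is a Kähler current $\omega=\omega_0+i\partial\bar\partial u$, with $u\in\mathcal D$, whose matrix $g_{a\bar b}=\phi_{a\bar b}$ is uniformly positive. Here $\phi$ is a local potential. Whenever we speak of curvature, $g$ is $C^2$ off $D$. We say that $\omega$ has *$C^\alpha$ curvature* if the components
$$R_{a\bar b d\bar e}=-\phi_{ad\bar b\bar e}+g^{p\bar q}\phi_{ad\bar q}\,\phi_{p\bar b\bar e}\tag{1}$$
are $C^\alpha$. This implies that $|Rm|$ is $C^\alpha$.

We say that $\omega$ has *Ricci potentials in $\mathcal D$* if $\log\det(g_{a\bar b})\in\mathcal D$ in every chart. Bounded pluriharmonic functions extend across $D$, so this is equivalent to $\operatorname{Ric}\omega=\Omega+2\pi(1-\beta)[D]$, where $\Omega$ has local potentials in $\mathcal D$. Kähler–Einstein cone metrics have this property.

### Previous work

Theorem 1.1 of [ADL] assumes the *Grauert condition*: a neighbourhood of $D$ in $M$ is biholomorphic to a neighbourhood of the zero section of $N$, by a map that is the identity on $D$. For all $\alpha,\beta$ as above, it asserts:

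- **(I)** Every Kähler class contains a cone metric with $C^\alpha$ curvature.
- **(II)** Every cone metric with Ricci potentials in $\mathcal D$ has $C^\alpha$ curvature.
- **(III)** Every Kähler–Einstein cone metric has $C^\alpha$ curvature.

That paper also records Donaldson's suggestion that the optimal condition for bounded curvature is holomorphic splitting of
$$0\to TD\to TM|_D\to N\to0 .$$
De Borbon [dB] recently proved that splitting is necessary when $\beta>1/2$. He treats metrics whose potentials have an expansion with smooth coefficients and a conormal remainder, and shows that a second fundamental form of $D$ governs the growth of their curvature. By [JMR], this class includes Kähler–Einstein metrics. For $\beta<1/2$, higher regularity was developed in [Br, LZ], and $\beta=1/2$ is an orbifold case.

### Results

Call $(\alpha,\beta)$ *obstructed* if $\gamma>1$ and $\beta\neq1/2$. Equivalently, $w^c$ is not a $C^{2,\alpha}$ function of $w$. Every pair with $\beta>1/2$ is obstructed, and no pair with $\beta\le1/3$ is.

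Let $\sigma:N\to TM|_D$ be a holomorphic splitting. Contracting a smooth representative of $\kappa$ with $\sigma$ and restricting to $D$ defines a class $\sigma\lrcorner\kappa\in H^1(D,N^*)$.

**Theorem A (existence).** *If $(\alpha,\beta)$ is not obstructed, every Kähler class contains a cone metric with $C^\alpha$ curvature. If it is obstructed, the following are equivalent for a Kähler class $\kappa$:*

- *(a) $\kappa$ contains a cone metric with $C^\alpha$ curvature;*
- *(b) there is a holomorphic splitting $\sigma$ with $\sigma\lrcorner\kappa=0$;*
- *(c) $\kappa$ contains a smooth Kähler metric for which $D$ is totally geodesic.*

*For $\beta>1/2$, one may replace "$C^\alpha$" by "bounded" in (a).*

Thus (I) holds whenever the sequence splits and $H^1(D,N^*)=0$. This covers all four families of examples listed at the end of [ADL].

In Section 2 we define *adapted* cone metrics. The condition extends "$D$ is totally geodesic" from smooth metrics to cone metrics.

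**Theorem B (regularity).** *Let $\omega$ be a cone metric with Ricci potentials in $\mathcal D$. If $\gamma<1$ or $\beta=1/2$, then $\omega$ has $C^\alpha$ curvature. If $(\alpha,\beta)$ is obstructed, then $\omega$ has $C^\alpha$ curvature if and only if it is adapted. For $\beta>1/2$, this is also equivalent to bounded curvature.*

On the borderline $\gamma=1$, Theorem B gives every exponent smaller than $\alpha$. We do not decide the endpoint exponent there.

**Theorem C (counterexamples).** *Assertions (I), (II) and (III) are false. Specifically:*

1. *Let $\Sigma$ be a curve of genus at least $2$, let $M=\Sigma\times\Sigma$, and let $D=\Sigma\times\{o\}$. There is a Kähler class in which every cone metric with $\beta>1/2$ has unbounded curvature.*
2. *For every $(M,D)$ and every $\beta>1/2$, each Kähler class contains a cone metric with Ricci potentials in $\mathcal D$ and unbounded curvature.*
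3. *There is a surface $M$ with a curve $D$ satisfying the Grauert condition such that, for all $\beta$ close to $1$, the Kähler–Einstein cone metric exists and has unbounded curvature.*

The new results are Theorem C, the criterion in Theorem A, and sufficiency in the obstructed range of Theorem B. We also prove necessity without assuming an expansion, which is needed to refute (I). We claim no novelty in the unobstructed range.

### The obstruction in an example

Near $0\in\mathbb C^2$, take
$$\phi=\frac{2(\operatorname{Re}x)^2}{1+\operatorname{Re}z}+|z|^{2\beta}.$$
The complex Hessian of the first summand has determinant zero. Hence $\det(\phi_{a\bar b})=(1+\operatorname{Re}z)^{-1}$, and the Ricci potential is smooth. But along $x=0$, formula (1) gives
$$R_{x\bar wx\bar w}=-\partial_{\bar w}^2(1+\operatorname{Re}z)^{-1}\sim\tfrac12c(c-1)\,\bar w^{\,c-2},$$
which is unbounded when $\beta>1/2$.

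Two steps fail in [ADL]. The proof of their Proposition 3.1 applies the conic Schauder estimate to $\partial\phi/\partial w$, which is multivalued around $D$. The proof of their Theorem 1.3 treats Dolbeault cohomology as invariant under the retraction $N\to D$.

### Tools and credit

We use no result of [ADL]. We borrow their idea of adding $i\partial\bar\partial|s|^{2\beta}$ to a smooth form with degenerate volume and gluing by a regularized maximum. Second-order degeneracy turns out to suffice, and the existence proof then needs only Taylor's formula. Tangential differentiation of the equation is standard [JMR, YZ]. The geometric obstruction is the one identified in [dB].

Besides classical elliptic theory, Theorem B uses Donaldson's linear estimate [Do, Theorem 1 and §4.2], in the following form.

**(S)** *If $v\in\mathcal D$, its first derivatives in $(x,w)$ and its real second derivatives in $x$ are $C^\alpha$. Let $H^{a\bar b}$ be a uniformly positive $C^\alpha$ Hermitian tensor with $H^{w\bar j}=0$ on $D$. Then there is an interior estimate*
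$$\|v_{a\bar b}\|_{C^\alpha}\le C\big(\|H^{p\bar q}v_{p\bar q}\|_{C^\alpha}+\|v\|_{C^\alpha}\big),$$
*where $C$ depends on $H$ only through its lower bound and its $C^\alpha$ norm.*

The further results needed for Theorem C(3) are stated in Section 6.

## 2. The linear term along $D$

Write $\langle v\rangle_t(x)$ for the mean of $v(x,\cdot)$ on the circle $|z|=t$.

**Lemma 1.** *Let $\gamma\ne1$, let $v\in\mathcal D$ be complex valued, and put $A(x)=v_{w\bar w}(x,0)$. Then*
$$v_z=\beta A(x)\frac{|z|^{2\beta}}{z}+B_v(x)+O(|z|^{\gamma-1}).\tag{2}$$
*Here $B_v=0$ if $\gamma<1$, and $B_v=\lim_{t\to0}\langle v_z\rangle_t$ uniformly if $\gamma>1$. If $B_v=0$ or $\beta=1/2$, then $v_{ww}\in C^\alpha$.*

*Proof.* Put $V=v-A|z|^{2\beta}$. Then $F=V_{z\bar z}=O(|z|^{\gamma-2})$. For fixed $x$, the difference between $V$ and the logarithmic potential of $F$ is bounded and harmonic on a punctured disc, hence harmonic on the disc. So $V_z$ is a uniformly bounded holomorphic function plus the area integral $\frac1\pi\int F(\zeta)/(z-\zeta)$. Scaling gives
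$$\int_{\mathbb C}\frac{|\zeta|^{\gamma-2}}{|z-\zeta|}=C|z|^{\gamma-1}\quad(\gamma<1),\qquad
\int_{\mathbb C}|\zeta|^{\gamma-2}\Big|\frac1{z-\zeta}+\frac1\zeta\Big|=C|z|^{\gamma-1}\quad(1<\gamma<2).$$
This proves (2), and averaging gives the formula for $B_v$.

If $B_v=0$, then (2) reads $v_w=A\bar w+O(r^{1+\alpha})$. On the ball with centre $(x_0,w_0)$ and radius $r_0/2$, where $r_0=|w_0|$, put $U=v_w-A(x_0)\bar w$. The definition of $\mathcal D$ gives
$$|U|\le Cr_0^{1+\alpha},\qquad|\bar\partial U|\le Cr_0^\alpha,\qquad[\bar\partial U]_\alpha\le C .$$
The scaled interior Schauder estimate for $\bar\partial$ yields $|v_{ww}|\le Cr_0^\alpha$ and $[v_{ww}]_\alpha\le C$ on the ball of half the radius. These two bounds imply $v_{ww}\in C^\alpha$.

If $\beta=1/2$, then $v(x,w^2)$ is bounded and has $C^\alpha$ Euclidean Laplacian off the removable set $\{w=0\}$. It is therefore $C^{2,\alpha}$. ∎

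Now let $\gamma>1$ and let $\phi\in\mathcal D$ be real. Its restriction to $D$ is $C^{2,\alpha}$, with complex Hessian $\phi_{j\bar k}(x,0)$. Integrating (2) gives
$$\phi=\phi(x,0)+A(x)|z|^{2\beta}+2\operatorname{Re}(B_\phi(x)z)+O(|z|^\gamma).$$
Define $\partial\phi=\phi_j\,dx^j+B_\phi\,dz$ at points of $D$. If $\phi$ is $C^1$ in $(x,z)$, this is the usual $\partial\phi$.

This covector is independent of the coordinates. Indeed, $A\in C^\alpha$ and $2\beta+\alpha>1$. So on any holomorphic disc $\iota$ meeting $D$ transversally at $\iota(0)$,
$$\phi(\iota(\zeta))=\phi(\iota(0))+\text{const}\cdot|\zeta|^{2\beta}+2\operatorname{Re}\big(\partial\phi(\iota'(0))\,\zeta\big)+o(|\zeta|),$$
and this expansion determines its linear term.

**Definition.** A smooth Kähler metric, or a cone metric with $\gamma>1$, is *adapted* if there is a holomorphic splitting $\sigma$ such that $\sigma\phi:=\partial\phi\circ\sigma$ is a holomorphic section of $N^*$ for every local potential $\phi$.

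Locally $\sigma=\partial_z-X^m\partial_m$ with $X$ holomorphic, and the condition is
$$g_{m\bar k}(x,0)X^m=\partial_{\bar k}B_\phi\tag{3}$$
in the sense of distributions. This equation is independent of the choice of potential and determines $X$. Hence local splittings with this property glue, and being adapted is a local condition. The change of coordinates $x\mapsto x+zX(x)$ makes $\sigma=\partial_z$, and then $B_\phi$ is holomorphic. We call such coordinates *adapted*.

Wherever $g$ is $C^1$ in $(x,z)$, let $\nu=\partial_z-X^m\partial_m$ be orthogonal to the slices $\{z=\text{const}\}$, and put $\Gamma_{jk}=dz(\nabla_j\partial_k)$. The equation $g(\partial_k,\nu)=0$ and its $\partial_j$ derivative give
$$g_{m\bar k}X^m=\partial_{\bar k}\phi_z,\qquad g_{k\bar m}\,\overline{\partial_{\bar j}X^m}=|\nu|^2\,\Gamma_{jk}.\tag{4}$$
The $\Gamma_{jk}$ are the components of the second fundamental form of the slices. Thus **a smooth Kähler metric is adapted if and only if $D$ is totally geodesic.**

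## 3. Existence

**Gluing.** Let $\omega_0$ be a smooth Kähler metric. Suppose that $u$ is continuous on $\{|s|\le2\rho\}$, and that off $D$ it is smooth with $\omega_0+i\partial\bar\partial u>0$. Put $\ell=\eta\log|s|^2+K$. Choose $\eta>0$ so small that $\omega_0+i\partial\bar\partial\ell>0$ off $D$, and then $K$ so large that $\ell>u+2$ on $\{\rho\le|s|\le2\rho\}$.

The regularized maximum of $u$ and $\ell$ [De, Lemma I.5.18] equals $u$ near $D$ and extends by $\ell$ to $M$. It defines a Kähler metric on $M\setminus D$. So it suffices to construct potentials near $D$.

**Lemma 2.** *For every smooth Kähler metric $\omega_0$, there is a smooth real function $G$ near $D$ such that $\theta=\omega_0+i\partial\bar\partial(G|s|^2)$ satisfies $\theta^n=O(|s|^2)$.*

*Proof.* For any $\theta$ of this form, define a smooth function near $D$ by
$$F=\frac{\theta^n}{n\,\omega_0^{n-1}\wedge i\partial\bar\partial|s|^2}.$$
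In the coordinates $(x,z)$ we have $\det\theta=hF\det(\theta_{j\bar k})\,(1+O(|z|))$.

Suppose $F=O(|z|^{l-1})$, where $l=1$ or $2$. Then $(F|s|^2)_{z\bar z}=l\,hF+O(|z|^l)$, and all other entries of the complex Hessian of $F|s|^2$ are $O(|z|^l)$. Hence $\theta-\frac1l\,i\partial\bar\partial(F|s|^2)$ has determinant $O(|z|^l)$. Starting from $\omega_0$, apply this step with $l=1$ and then with $l=2$. ∎

Let $\Phi$ be a local potential of $\theta$. Then $\theta+i\partial\bar\partial|s|^{2\beta}$ has potential
$$\phi=\Phi+h^\beta|w|^2\in\mathcal D.\tag{5}$$
On $D$, the matrix $(\phi_{a\bar b})$ is block diagonal with positive blocks $(\Phi_{j\bar k})$ and $h^\beta$. Gluing therefore gives a cone metric $\widehat\omega_0\in[\omega_0]$, smooth off $D$, with potential (5) near $D$.

**Proposition 3.** *If $(\alpha,\beta)$ is not obstructed, or if $\omega_0$ is adapted, then $\widehat\omega_0$ has $C^\alpha$ curvature.*

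*Proof.* By (1), we need only control derivatives of $\phi$ with at most two holomorphic and at most two antiholomorphic indices. Expand $\Phi$ and $h^\beta$ to order four in $z,\bar z$. The remainders have bounded derivatives up to order five in $(x,w)$. The other terms of (5) are smooth functions of $x$ times monomials
$$w^\lambda\bar w^\mu,\qquad\lambda,\mu\in\{0,c,2c,\dots\}\cup\{1,1+c,1+2c,\dots\}.$$
Since $2c>1+c>2+\alpha$, each factor $w^\lambda$ with $\lambda\ne c$ is $C^{2,\alpha}$. In the unobstructed case so is $w^c$, and we are done.

Otherwise it remains to consider the terms $z\bar z^l$ of $\Phi$ and their conjugates. Use coordinates adapted to $\omega_0$. Then $\Phi_z(x,0)$ is holomorphic, so the terms with $l=0$ are pluriharmonic and may be dropped. Also $\Phi_{z\bar k}=O(|z|)$, so Lemma 2 gives $\Phi_{z\bar z}=O(|z|^2)$. Thus the terms with $l=1,2$ vanish. For $l\ge3$, the monomial is homogeneous in $w$ of degree at least $4c>4+\alpha$, and so is $C^{4,\alpha}$. ∎

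This proves the first assertion of Theorem A, and (c)⇒(a).

**Proof of (b)⇒(c).** Let $\omega_0\in\kappa$ be a smooth Kähler metric with local potentials $\Phi_0$. Up to a constant factor, $\sigma\lrcorner\kappa$ is represented by the global form $\bar\partial(\sigma\Phi_0)$. By (b), this form equals $\bar\partial\xi$ for a smooth section $\xi$ of $N^*$.

Choose a smooth real $v$ with $v=0$ and $\partial v=-\xi$ along $D$. For large $K$, the form $\omega_0+i\partial\bar\partial(v+K|s|^2)$ is positive near $D$. It is adapted, because $\sigma\Phi_0-\xi$ is holomorphic. Gluing gives (c). ∎

## 4. Regularity

We prove the sufficiency statements of Theorem B. Assume that
$$\log\det(\phi_{a\bar b})=f\in\mathcal D,\tag{6}$$
and that $\gamma<1$, or $\beta=1/2$, or $\omega$ is adapted. In the last case use adapted coordinates. Off $D$, classical Schauder theory gives $\phi\in C^{4,\alpha}$.

**Step 1: tangential derivatives.** Let $\delta_t$ be the difference quotient in a real direction $\xi$ of the $x$ variables, and let $g_t$ be the corresponding translate of $g$. By (6),
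$$H^{a\bar b}(\delta_t\phi)_{a\bar b}=\delta_tf,\qquad H=\int_0^1\big((1-\tau)g+\tau g_t\big)^{-1}d\tau .$$
By (S) and Arzelà–Ascoli, $v=\partial_\xi\phi$ lies in $\mathcal D$. It satisfies $g^{a\bar b}v_{a\bar b}=\partial_\xi f$. A second difference quotient, in any tangential direction, gives
$$g_t^{a\bar b}(\delta_tv)_{a\bar b}=\delta_t\partial_\xi f-(\delta_tg^{a\bar b})\,v_{a\bar b}.$$
The right side is bounded in $C^\alpha$, by the first part of (S) and what we just proved. Applying (S) again, we find that all $x$-derivatives of $\phi$ of order at most two lie in $\mathcal D$.

**Step 2: two $w$-derivatives.** In the adapted case $B_\phi$ is holomorphic. The uniform limit defining $B_v$ commutes with distributional $x$-derivatives, so
$$B_{\phi_{\bar j}}=\partial_{\bar j}B_\phi=0,\qquad B_{\phi_{\bar j\bar k}}=\partial_{\bar j}\partial_{\bar k}B_\phi=0.$$
In all three cases, Lemma 1 therefore gives $\phi_{ww\bar j},\ \phi_{ww\bar j\bar k}\in C^\alpha$.

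**Step 3: the remaining derivatives.** Up to conjugation, Steps 1 and 2 control every derivative in (1) except
$$\phi_{ww\bar w},\qquad\phi_{ww\bar w\bar j},\qquad\phi_{ww\bar w\bar w}.$$
Differentiating (6) off $D$ gives
$$g^{a\bar b}\phi_{aw\bar b}=f_w,\qquad g^{a\bar b}\phi_{aw\bar b\bar e}=f_{w\bar e}-(\partial_{\bar e}g^{a\bar b})\,\phi_{aw\bar b}.$$
Use the first identity, then the second with $e=j$, then the second with $e=w$. Each time, every term is already known to be $C^\alpha$ except the term on the left with $a=b=w$. Its coefficient $g^{w\bar w}$ is $C^\alpha$ and bounded below. So the three remaining derivatives are $C^\alpha$, and so is the curvature. ∎

## 5. Necessity

We need an elementary inequality on a ball in $\mathbb C^{n-1}$. Suppose that $H_{m\bar k}X^m=\partial_{\bar k}\psi+y_k$, where $X$ is $C^1$ and $H\ge\lambda>0$ is a continuous Hermitian matrix. Then, in $L^2$ norms and for a cutoff function $\chi$,
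$$\|\chi X\|\le C(\lambda,\chi)\big(\|\psi\|+\|y\|+\|\bar\partial X\|\big).\tag{7}$$
To see this, pair the equation with $\chi^2\overline{X^k}$, integrate by parts, and use $\|\partial(\chi^2X)\|=\|\bar\partial(\chi^2X)\|$. The result is
$$\lambda\|\chi X\|^2\le C\|\psi\|\big(\|\chi X\|+\|\bar\partial X\|\big)+\|y\|\,\|\chi X\|,$$
which implies (7).

**Proposition 4.** *Let $\omega$ be any cone metric. Suppose that $\beta>1/2$ and the curvature is bounded, or that $(\alpha,\beta)$ is obstructed and the curvature is $C^\alpha$. Then $\omega$ is adapted.*

*Proof.* Take $X$ and $\Gamma=\Gamma_{jk}$ as in (4), on $z\ne0$. We show that the circle averages of $X$ subconverge to a holomorphic solution of (3).

**Step 1: a bound for $\partial_{\bar z}\Gamma$.** We have
$$\partial_{\bar z}\Gamma=e^{2i(1-\beta)\arg z}E,\qquad E=-g^{w\bar q}R_{j\bar wk\bar q}.$$
The left side is single valued, so continuation around $D$ multiplies $E$ by $e^{4\pi i\beta}\ne1$. In the Hölder case, $E$ must therefore vanish on $D$. Thus $\partial_{\bar z}\Gamma=O(|z|^\delta)$, where $\delta=0$ in the bounded case and $\delta=\alpha\beta$ in the Hölder case. In both cases $2\beta+\delta>1$.

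**Step 2: $\Gamma$ vanishes on $D$.** Formula (1) gives
$$|\nabla_j\partial_k|^2=\partial_j\partial_{\bar j}g_{k\bar k}+R_{j\bar jk\bar k}.$$
Integrate this against a cutoff function in $x$, with $z$ fixed, and move both derivatives onto the cutoff. This bounds $\nabla_j\partial_k$ in $L^2_x$, uniformly in $z$. Since $|dz|\le C|z|^{1-\beta}$, it follows that $\|\Gamma(\cdot,z)\|_{L^2}\to0$ as $z\to0$.

Apply the Cauchy–Pompeiu formula in $z$ on an annulus, and let the inner radius tend to zero. The inner boundary term tends to zero in $L^2_x$. So $\Gamma$ is a bounded holomorphic function of $z$ plus the Cauchy transform of the bounded function $\partial_{\bar z}\Gamma$. Hence it is log-Lipschitz in $z$, uniformly in $x$, and the $L^2$ limit forces $\Gamma(x,0)=0$. For small $t=|z|$ we obtain
$$|\Gamma|\le Ct|\log t|,\qquad\langle\Gamma\rangle_t=\frac1\pi\int_{|\zeta|<t}\frac{\partial_{\bar\zeta}\Gamma}{\zeta}=O(t^{1+\delta}).$$

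**Step 3: passage to the limit.** We have $|\nu|^2=\beta^2t^{2\beta-2}/g^{w\bar w}$. The functions $g^{w\bar w}$ and $g_{k\bar m}$ differ from their values on $D$ by $O(t^{\alpha\beta})$. So the second equation in (4) gives
$$|\bar\partial_xX|\le Ct^{2\beta-1}|\log t|,\qquad|\bar\partial_x\langle X\rangle_t|\le C\big(t^{2\beta+\delta-1}+t^{\gamma-1}|\log t|\big)\to0 .$$

By (2), $|\phi_z|\le C(1+t^{2\beta-1})$. Applying (7) to the first equation in (4) yields
$$\|X(\cdot,z)\|_{L^2}\le C(1+t^{2\beta-1}|\log t|).$$
Averaging that same equation now gives
$$g_{m\bar k}(x,0)\langle X^m\rangle_t=\partial_{\bar k}\langle\phi_z\rangle_t+y_k,\qquad\|y\|_{L^2}\le C\big(t^{\alpha\beta}+t^{\gamma-1}|\log t|\big)\to0 .$$
Since $\langle\phi_z\rangle_t\to B_\phi$ uniformly, (7) bounds $\langle X\rangle_t$ in $L^2$. Any weak limit is holomorphic and satisfies (3). ∎

This completes the proof of Theorem B.

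To complete Theorem A, let $\omega=\omega_0+i\partial\bar\partial u$ satisfy (a), or have bounded curvature with $\beta>1/2$. By Proposition 4, there is a holomorphic splitting $\sigma$ such that $\sigma\Phi_0+\sigma u$ is holomorphic for each local potential $\Phi_0$ of $\omega_0$. Thus $\sigma u$ is a global smooth section of $N^*$, and $\bar\partial(\sigma\Phi_0)=-\bar\partial(\sigma u)$. This is (b). ∎

## 6. Proof of Theorem C

### 6.1. Assertion (I)

The divisor $\Sigma\times\{o\}$ has a product neighbourhood, so it satisfies the Grauert condition. Its normal bundle is trivial and $H^0(\Sigma,T\Sigma)=0$. Hence the product splitting $\partial_z$ is the only holomorphic splitting.

Choose a holomorphic $1$-form $\eta$ on $\Sigma$ with $\eta(o)\ne0$, and let $\eta_1,\eta_2$ be its two pullbacks to $M$. For a product Kähler form $\omega_{\rm prod}$ and small $\varepsilon>0$, the form
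$$\omega_0=\omega_{\rm prod}+\varepsilon i(\eta_1\wedge\bar\eta_2+\eta_2\wedge\bar\eta_1)$$
is Kähler. Its contraction with $\partial_z$ restricts on $D$ to a nonzero multiple of $\bar\eta$, which is nonzero in $H^1(\Sigma,\mathcal O)$. So (b) fails for $[\omega_0]$, and Theorem A applies. ∎

### 6.2. Assertion (II)

Every Kähler class contains a smooth metric $\omega_0$ that is not adapted. Indeed, if a given metric is adapted, add $\varepsilon i\partial\bar\partial\operatorname{Re}(\chi\bar x_1^2z)$, where $\varepsilon$ is small and $\chi$ is a cutoff equal to $1$ near the origin of a chart. Near that point of $D$, this changes the field $X$ in (4) by $\bar x_1Y$ with $Y(0)\ne0$. The new field is not holomorphic.

Consider the cone metric $\widehat\omega_0$ of Section 3. The function $u=G|s|^2+|s|^{2\beta}$ satisfies $u|_D=0$ and $B_u=0$. So equation (3) is the same for $\widehat\omega_0$ as for $\omega_0$, and $\widehat\omega_0$ is not adapted. By Proposition 4, its curvature is unbounded.

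It remains to check its Ricci potentials. In the frame $\partial_j$, $z\partial_z=\beta w\partial_w$, the matrix of $i\partial\bar\partial|s|^{2\beta}$ is $r^2$ times a matrix smooth in $(x,z)$. Expanding the determinant in this frame gives
$$\beta^2\det(\phi_{a\bar b})=|z|^{2-2\beta}\det\theta+\sum_{l=0}^{n-1}F_l(x,z)\,r^{2l},$$
where the $F_l$ are smooth and $\det\theta$ is taken in $(x,z)$.

By Lemma 2, the derivatives of order $l$ of the first term in $(x,w)$ are $O(r^{4c-2-l})$, and $4c-2>2+\alpha$. Hence every term lies in $\mathcal D$ and has a $C^\alpha$ gradient whose $w,\bar w$ components vanish on $D$. The sum is positive, so its logarithm lies in $\mathcal D$. ∎

In particular, (II) fails for a line in $\mathbb P^2$.

### 6.3. Assertion (III)

We use the Chern–Lu inequality and three standard results.

- A smooth rational curve of negative self-intersection in a surface satisfies the Grauert condition [Gr].
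- If $K_M$ is ample, there is a smooth Kähler metric $\omega_1$ with $\operatorname{Ric}\omega_1=-\omega_1$ (Aubin–Yau).
- If $K_M+(1-\beta)D$ is ample, there is a unique cone metric $\omega_\beta$ with $\operatorname{Ric}\omega_\beta=-\omega_\beta$ off $D$. It is smooth off $D$, and its potentials lie in $\mathcal D$ for some $\alpha>0$ [JMR, Theorem 2]; see also [GP].

**The surface.** Let $M$ be the smooth double plane
$$y^2=t_0^8+t_1^8-t_2^8 .$$
Its canonical bundle is the pullback of $\mathcal O(1)$, and so is ample. The curves $D_\pm=\{t_1=t_2,\ y=\pm t_0^4\}$ are smooth and rational, with $K_M\cdot D_\pm=1$. Hence $D_\pm^2=-3$, and both satisfy the Grauert condition.

Near their common point, $(t_0,y)$ are coordinates in the chart $t_2=1$, so the two curves are tangent there. A compact connected totally geodesic submanifold is determined by one tangent space. Therefore at least one of the two curves, which we call $D$, is not totally geodesic for $\omega_1$.

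Put $\varepsilon=1-\beta$. The metric $\omega_\beta$ exists for small $\varepsilon$. We show that its potentials converge in $C^1$ as $\varepsilon\to0$, using standard maximum principle arguments as in [JMR].

**Convergence.** Scale $s$ so that $|s|\le1$, and put $\Theta=-i\partial\bar\partial\log h$. After adding a constant to $u$,
$$\omega_\beta=\omega_1+\varepsilon\Theta+i\partial\bar\partial u,\qquad\omega_\beta^2=e^u|s|^{-2\varepsilon}\omega_1^2.\tag{8}$$
The constants below are independent of small $\varepsilon,\delta>0$. In each estimate, the term $\delta\log|s|^2$ forces the extremum off $D$, and we let $\delta\to0$ at the end.

*Upper bound.* At a maximum of $u+\delta\log|s|^2$, we have $\omega_\beta\le\omega_1+(\varepsilon+\delta)\Theta$. By (8), it follows that $u\le C\varepsilon$ on $M$.

*Lower bound.* Fix a small $\eta>0$. At a minimum of $u-\eta|s|^{2\beta}-\delta\log|s|^2$,
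$$\omega_\beta\ge\tfrac12\omega_1+\eta\beta^2|s|^{-2\varepsilon}\,i\nabla s\wedge\overline{\nabla s}.$$
At that point (8) gives $e^u\ge C^{-1}(|s|^2+|\nabla s|_{\omega_1}^2)$. This is bounded below by a positive constant, because $D$ is smooth. Hence $u\ge-C$ on $M$.

*Metric bound.* Put $T=\operatorname{tr}_{\omega_\beta}\omega_1$, which is bounded for each $\beta$. The Chern–Lu inequality gives $\Delta_{\omega_\beta}\log T\ge-1-CT$. Also $\Delta_{\omega_\beta}u\le2-T/2$. The maximum principle for $\log T-Ku+\delta\log|s|^2$, with $K$ large, gives $T\le C$. Together with (8), this yields
$$C^{-1}\omega_1\le\omega_\beta\le C|s|^{-2\varepsilon}\omega_1.\tag{9}$$

For $\varepsilon\le1/10$, (9) bounds $\Delta_{\omega_1}u$ in $L^5$. So $u$ is bounded in $W^{2,5}$, which embeds compactly in $C^1$ in real dimension four. Any limit $u_0$ as $\varepsilon\to0$ satisfies $u_0\le0$. Integrating (8) shows that $\int e^{u_0}\omega_1^2=\int\omega_1^2$, so $u_0=0$. Thus the local potentials $\phi^\beta=\phi^1-\varepsilon\log h+u$ converge in $C^1$ to a potential $\phi^1$ of $\omega_1$.

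**Conclusion.** Suppose that $\omega_\beta$ has bounded curvature for each $\beta$ in a sequence tending to $1$. No uniform bound is assumed. Proposition 4 gives holomorphic solutions $X_\beta$ of (3). By (7), the lower bound in (9), and the $C^1$ bound, they are locally bounded in $L^2$. A subsequence therefore converges locally uniformly to a holomorphic field $X$.

The holomorphic functions $(\partial_z-X_\beta^m\partial_m)\phi^\beta|_D$ then converge locally uniformly to $(\partial_z-X^m\partial_m)\phi^1|_D$, which is thus holomorphic. So $\omega_1$ is adapted, and $D$ is totally geodesic for $\omega_1$. This contradicts the choice of $D$. ∎
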